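\documentclass[pra,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ac}{\alpha_c}
\newcommand{\eps}{\epsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\Sol}{\mathcal S}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{Exact angular self-localization transition of a rotor in a quantum bath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sharp self-localization transitions of polarons are usually artefacts of
mean-field theory. We prove that the transition predicted by Li, Seiringer,
and Lemeshko for an angulon coupled equally to all angular momentum channels
is an exception. For the full quantum Hamiltonian, with any bath whose
frequencies are bounded and gapped, a transition appears when the channel
cutoff $\Lambda$ is removed. It takes place exactly at the mean-field value
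$\ac\approx5.85$, and it is discontinuous. For $\alpha\le\ac$, the critical
point included, the renormalized energy converges and the quasiparticle weight
stays above a positive constant. For $\alpha>\ac$ the impurity collapses and
the weight is at most $e^{-c\Lambda^2}$. At finite cutoff the change occurs
within $\Lambda^{-2+o(1)}$ of $\ac$. The critical point is stabilized by a
logarithmic energy barrier of quantum origin. For purely odd or purely even
couplings the threshold is exactly $2\ac$, and couplings that decay with
angular momentum never cause a collapse.
\end{abstract}

\maketitle

\section{Introduction}

Whether a particle can trap itself in the distortion it creates in a medium is
a question that goes back to Landau~\cite{Landau}. Variational calculations
often produce a sharp transition between a free and a trapped state. For the
standard polaron models, however, the exact energy is analytic in the coupling
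and no such transition exists~\cite{GL}. The two-dimensional Holstein lattice
gives a recent illustration: a coherent-state ansatz jumps, while the exact
ground state evolves smoothly~\cite{Walsh}.

The same question arises for the angulon, a quantum rotor dressed by
bosons~\cite{SL}. Using a product ansatz, Li, Seiringer, and
Lemeshko~\cite{LSL} found an angular self-localization transition. In their
principal example all angular momentum channels have the same coupling
$\alpha$. There the numerical threshold approaches $5.85$ as the cutoff grows,
which they identified with Weinstein's constant~\cite{Weinstein}. They left
open whether the transition survives quantum fluctuations. Later treatments of
rotating impurities include improved variational
states~\cite{LBYL,Yakaboylu,Zeng} and diagrammatic Monte Carlo~\cite{Bighin}.
To our knowledge they do not decide this question.

The difficulty is that equal couplings describe a contact interaction in two
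dimensions, for which kinetic and interaction energies scale
alike~\cite{Emin}. The renormalization theorem of Lampart and
Schmidt~\cite{LS} covers planar contact coupling when the boson dispersion
grows like a positive power of momentum, and Ref.~\cite{Lampart} treats
further subcritical models. A bounded dispersion is the borderline case
excluded in Ref.~\cite{LS}. For a frozen bath the problem becomes the Anderson
Hamiltonian with white noise~\cite{AC,Mouzard}. Weinstein's constant is known
to govern its low-lying spectrum to leading order~\cite{CvZ,Matsuda}, as well
as the related tail of the Brownian self-intersection local time~\cite{BC}.
At the critical coupling of the quantum model the leading orders cancel, so
results of that accuracy cannot determine what happens there.

In this paper we prove that the transition exists in the full quantum model,
locate it exactly, and show that it is discontinuous. The main step is a
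lower bound that remains valid at the critical coupling. It shows that
localization within an angle $1/M$ costs an energy of at least $c\log M-C$,
although in mean-field theory this cost stays bounded. Logarithmic breaking of
scale invariance is familiar from two-dimensional boson droplets~\cite{HS}.
Here it keeps the quasiparticle intact up to and including the threshold.

\section{Angular self-localization beyond mean field}

We set the rotational constant to one and use real spherical harmonics
$Y_{\lambda\mu}(x)$, where $x\in S^2$ is the orientation of the rotor. Then
$\hat{\mathbf J}^2=-\Delta$, and the angulon Hamiltonian with equal couplings
in the channels $\lambda\le\Lambda$ is
\begin{equation}\label{H}
H_\Lambda=-\Delta+H_f+\sqrt\alpha\sum_{\lambda\le\Lambda}\sum_{k\mu}
v(k)Y_{\lambda\mu}(x)\,(b^\dagger_{k\lambda\mu}+b_{k\lambda\mu}),
\qquad
H_f=\sum_{k\lambda\mu}\omega_kb^\dagger_{k\lambda\mu}b_{k\lambda\mu}.
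\end{equation}
Here $\Lambda\ge1$ is an integer, $\sum_k$ is a sum or an integral, $v$ is
real, and
\begin{equation}\label{bath}
0<\omega_-\le\omega_k\le\omega_+<\infty,\qquad \sum_k v(k)^2/\omega_k=1 .
\end{equation}
With this normalization $\alpha$ is the coupling of Ref.~\cite{LSL}. That work
truncates the rotor states, whereas we truncate the interaction and keep the
whole Hilbert space. Product states give the upper bound
\begin{equation}\label{MF}
E_\Lambda:=\inf\operatorname{spec}H_\Lambda\le
E^{\rm MF}_\Lambda:=\inf_{\|u\|=1}\big(\|\nabla u\|^2-\alpha\|P_\Lambda u^2\|^2\big).
\end{equation}
Throughout, $P_K$ projects onto the harmonics with $\lambda\le K$,
$P_K^\perp=1-P_K$, and $\|\cdot\|$ is the $L^2$ norm. All functions may be
taken real. The critical coupling is
\begin{equation}\label{ac}
\ac=\inf_{f\in H^1(\mathbb R^2)}\frac{\|\nabla f\|^2\|f\|^2}{\|f\|_4^4}
=\frac{\|Q\|^2}{2}\approx5.85 .
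\end{equation}
The infimum is attained at the positive radial solution $Q$ of
$-\Delta Q+Q=Q^3$, which is a Schwartz function~\cite{Weinstein}.

We represent Fock space as the $L^2$ space of a Gaussian probability measure
on bath configurations $\phi$, with the vacuum given by the function $1$.
At fixed $\Lambda$ the following facts are standard~\cite{GL,AH}. The spectrum
below $E_\Lambda+\omega_-$ is discrete, and $e^{-tH_\Lambda}$ improves
positivity. Hence the normalized ground state $\Psi(x,\phi)>0$ is unique and
rotation invariant, and $E_\Lambda$ is analytic in $\alpha>0$. A sharp
transition can therefore appear only as $\Lambda\to\infty$.

We describe it by three quantities:
\begin{equation}
\Sigma_\Lambda=\alpha\sum_{\lambda\le\Lambda}\frac{2\lambda+1}{4\pi}
\sum_k\frac{v(k)^2}{\lambda(\lambda+1)+\omega_k},\qquad
Z_\Lambda=\langle Y_{00}\otimes1,\Psi\rangle^2,\qquad
I(\phi)=\frac{\|\Psi(\cdot,\phi)\|_4^4}{\|\Psi(\cdot,\phi)\|^4}.
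\end{equation}
The second-order energy is $-\Sigma_\Lambda$, which is of order $\log\Lambda$,
and $Z_\Lambda$ is the quasiparticle weight. The number $1/I(\phi)$ measures
the solid angle occupied by the impurity in the bath configuration $\phi$.
It detects localization even though the direction of localization is uniformly
distributed. We write $\langle\cdot\rangle$ and $\Prob$ for expectations and
probabilities in the state $\Psi$.

Fix any $\alpha_{\max}\ge2\ac+1$ and assume $0<\alpha\le\alpha_{\max}$.
Unless stated otherwise, the positive constants $c,C$, and those implicit in
$\lesssim$, depend only on $\omega_\pm$ and $\alpha_{\max}$.

\begin{theorem}\label{main}
Assume \eqref{bath}.
\begin{enumerate}
\item[(a)] For all $\Lambda\ge1$, $\alpha\le\ac+\Lambda^{-2}$, and $R\ge2$,
\begin{equation}\label{a}
-C\le E_\Lambda+\Sigma_\Lambda\le0,\qquad Z_\Lambda\ge c,\qquad
\Prob(I>R)\le C/\log R .
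\end{equation}
For each $\alpha\le\ac$, the renormalized energy $E_\Lambda+\Sigma_\Lambda$
decreases to a finite limit as $\Lambda\to\infty$.
\item[(b)] For each $\alpha>\ac$ there is $c_\alpha>0$ such that, for large
$\Lambda$,
\begin{equation}\label{b}
E_\Lambda=E_\Lambda^{\rm MF}+O(\Lambda^{15/14})\le-c_\alpha\Lambda^2,\qquad
Z_\Lambda\le e^{-c_\alpha\Lambda^2},\qquad
\langle I\rangle\ge c_\alpha\Lambda^2 .
\end{equation}
\item[(c)] Let $0<\eta<2$. If $\Lambda$ is large, depending on $\eta$, and
$\alpha\ge\ac+\Lambda^{-2+\eta}$, then
$E_\Lambda+\Sigma_\Lambda\le-c\Lambda^{\eta/2}$ and
$Z_\Lambda\le\exp(-c\Lambda^{\eta/2})$.
\end{enumerate}
\end{theorem}

The lower bound on $Z_\Lambda$ in (a) is uniform up to $\ac$. Thus in the
limit the weight jumps to zero at the threshold. We begin the proof with two
elementary lemmas.

\begin{lemma}\label{mono}
The sequence $E_\Lambda+\Sigma_\Lambda$ is nonpositive and nonincreasing.
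\end{lemma}

\begin{proof}
Switch the channels on one at a time. Multiply the coupling of the last one,
$\lambda$, by $s\in[0,1]$, and call the Hamiltonian, energy, and ground state
$H,E,\Psi$. The pull-through formula reads
$b_{k\lambda\mu}\Psi=-s\sqrt\alpha\,v(k)(H-E+\omega_k)^{-1}Y_{\lambda\mu}\Psi$.
With the Feynman--Hellmann formula it gives
\[
\frac{dE}{ds}=-2s\alpha\sum_{k\mu}v(k)^2
\langle Y_{\lambda\mu}\Psi,(H-E+\omega_k)^{-1}Y_{\lambda\mu}\Psi\rangle .
\]
The sum over $\mu$ of the spectral measures of $H-E$ in the vectors
$Y_{\lambda\mu}\Psi$ has mass $(2\lambda+1)/4\pi$. Its first moment is
$\sum_\mu\langle|\nabla Y_{\lambda\mu}|^2\rangle
=\lambda(\lambda+1)(2\lambda+1)/4\pi$. By Jensen's inequality, $-dE/ds$ is at
least $2s$ times the $\lambda$ term of $\Sigma_\Lambda$. Integration over $s$
proves the claim.
\end{proof}

\begin{lemma}\label{GN}
For $u\in H^1(S^2)$ one has
$\ac\|u\|_4^4\le(\|\nabla u\|^2+\frac12\|u\|^2)\|u\|^2$.
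\end{lemma}

\begin{proof}
In stereographic coordinates $y$ the area element is $\Omega^2d^2y$, where
$\Omega=1+\cos\theta$. Apply \eqref{ac} to $f=\Omega u$. Conformal invariance
of the Dirichlet integral gives
\[
\ac\int_{S^2}\Omega^2u^4\le
\|u\|^2\int_{S^2}\big(\Omega^2|\nabla u|^2-u^2\,\Omega\Delta\Omega\big).
\]
Now average over the position of the pole. The averages of $\Omega^2$ and
$-\Omega\Delta\Omega$ are $4/3$ and $2/3$.
\end{proof}

\section{A quantum barrier against collapse}

\subsection{The bath as a random potential}

Put $\omega=\sum_kv(k)^2\in[\omega_-,\omega_+]$ and $g^2=\alpha\omega$.
Introduce the collective modes
$a_{\lambda\mu}=\omega^{-1/2}\sum_kv(k)b_{k\lambda\mu}$ for
$\lambda\le\Lambda$, and their number operator $N$. The Cauchy--Schwarz
inequality and \eqref{bath} give $H_f\ge\omega N$.

In the vacuum, the variables
$w_{\lambda\mu}=a_{\lambda\mu}+a_{\lambda\mu}^\dagger$ have the standard
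Gaussian distribution $\gamma$ on $\mathbb R^{(\Lambda+1)^2}$. The quadratic
form of $N$ is $\int|\nabla_w\Phi|^2d\gamma$. We identify $w$ with the
function $\sum w_{\lambda\mu}Y_{\lambda\mu}$, so that $H_\Lambda=H_f+h(w)$
with $h(w)=-\Delta+gw(x)$. For $K\ge1$ set
\begin{equation}
\sigma_K=\sum_{1\le\lambda\le\min(K,\Lambda)}
\frac{2\lambda+1}{4\pi\lambda(\lambda+1)}
=\frac{\log\min(K,\Lambda)}{2\pi}+O(1),\qquad
e(w)=\inf\operatorname{spec}h(w)+g^2\sigma_\Lambda .
\end{equation}
Then $|g^2\sigma_\Lambda-\Sigma_\Lambda|\le C$, and
\begin{equation}\label{BO}
H_\Lambda+g^2\sigma_\Lambda\ge\omega N+e(w).
\end{equation}

In this section $M\in\{1,2,4,\dots\}$ is a scale of localization, and we split
the field at
\[
K=M^{7/4}.
\]
The modes above $K$ will be removed at bounded cost. The zero-point motion of
the remaining modes will then cost less than the counterterm $g^2\sigma_K$
that is left over. Define
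\[
X_K(w)=\Delta^{-1}P_K^\perp w,\qquad
D_K(w)=|\nabla X_K(w)|^2-(\sigma_\Lambda-\sigma_K).
\]
The second field has mean zero under $\gamma$. Both vanish if $K\ge\Lambda$.

We use the norms $\|f\|_{H^{s,q}}=\|(1-\Delta)^{s/2}f\|_q$ for $1<q<\infty$,
with $H^s=H^{s,2}$, and the usual duality, interpolation, and Sobolev
embeddings. We also use that multiplication by a $C^{1/3}$ function is bounded
on $H^{1/4,q}$~\cite{Triebel}.

\begin{lemma}\label{good}
There is an absolute constant $C_*$ with the following property. The compact
set $\G$ of all $w$ that satisfy, for every dyadic $M$,
\begin{equation}\label{G}
\|P_Kw\|_\infty\le C_*M^{15/8},\qquad
\|X_K\|_{C^{1/3}}\le C_*M^{-9/8},\qquad
\|D_K\|_{H^{-1/4,16}}\le C_*M^{-3/8}
\end{equation}
has $\gamma(\G)\ge1/2$.
\end{lemma}

\begin{proof}
Write $\mathbb E$ for integration against $\gamma$. Each of the three fields
$F$ has a rotation-invariant law and is a polynomial of degree at most two in
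$w$. Gaussian hypercontractivity~\cite{Gross}, applied at each point,
therefore gives
$\mathbb E\|F\|_{H^{s,q}}\le C_q(\mathbb E\|F\|_{H^s}^2)^{1/2}$.
For fixed $0<s<1$, direct summation gives
$\mathbb E\|P_Kw\|_{H^s}^2\lesssim K^{2+2s}$ and
$\mathbb E\|X_K\|_{H^s}^2\lesssim K^{2s-2}$.

For $D_K$, write $|\nabla X|^2=\sum_{i=1}^3(L_iX)^2$, where the $L_i$ are the
real rotation vector fields. Put
$\Gamma_{ij}(x,y)=\mathbb E\,L_iX_K(x)L_jX_K(y)$. The addition theorem gives
\[
\|\Gamma_{ij}(x,\cdot)\|_{H^s}^2\lesssim\sum_{\lambda>K}\lambda^{2s-3}
\lesssim K^{2s-2}.
\]
By Wick's theorem the covariance of $D_K$ is $2\sum_{ij}\Gamma_{ij}^2$.
Let $q>4$ and $s=1-1/q$. Then $(1-\Delta)^{-1/4}$ maps $L^q$ to $L^\infty$,
and $H^s\subset L^{2q}$. Hence
\[
\mathbb E\|D_K\|_{H^{-1/4}}^2\lesssim
\sup_x\sum_{ij}\|\Gamma_{ij}(x,\cdot)\|_{2q}^2\lesssim K^{-2/q}.
\]
By Sobolev embedding, for any $\delta>0$ the expectations of the three norms
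in \eqref{G} are at most $C_\delta K^\delta$ times $K$, $K^{-2/3}$, and
$K^{-1/4}$. These powers equal $M^{7/4}$, $M^{-7/6}$, and $M^{-7/16}$.
Each exponent is strictly smaller than the corresponding one in \eqref{G}.
Markov's inequality and a sum over dyadic $M$ finish the proof.
\end{proof}

We measure the distortion of the bath by the $L^2$ distances
\[
d(w)=\operatorname{dist}(w,\G),\qquad
d_M(w)=\operatorname{dist}(P_K^\perp w,P_K^\perp\G)\le d(w),
\]
and we call $T=\omega d^2/4$ the distortion energy. By Gaussian
isoperimetry~\cite{Borell}, $\gamma(d>r)$ is at most the probability that a
standard normal variable exceeds $r$. Thus
$\int e^{(1-\delta)d^2/2}d\gamma\le\delta^{-1/2}$ for $0<\delta<1$.

Gross's inequality~\cite{Gross} states that
$\int\Phi^2\log\Phi^2d\gamma\le2\langle\Phi,N\Phi\rangle$ for normalized
$\Phi$. By Jensen's inequality it implies $2N\ge F-\log\int e^Fd\gamma$ for
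any function $F$. Split $N=N_<+N_>$ into the modes $\lambda\le K$ and
$\lambda>K$. The same argument applies to $N_>$ and $d_M$, and we obtain
\begin{equation}\label{Nd}
N\ge\tfrac14(1-\delta)d^2-\tfrac14\log(1/\delta),\qquad
N_>\ge\tfrac18d_M^2-1 .
\end{equation}

The goal of this section is the following bound.

\begin{proposition}\label{barrier}
If $\alpha\le\ac+\Lambda^{-2}$, then
\begin{equation}\label{bar}
\omega N+e(w)\ge c\log\big(2+\min(d,\Lambda)\big)-C .
\end{equation}
\end{proposition}

Below, $M\ge M_0$, where $M_0$ is a sufficiently large dyadic constant. We
write $\|f\|_M^2=\|\nabla f\|^2+M^2\|f\|^2$.

\subsection{Low angular momenta}

Let $V=gP_Kw$, and let $\eps_0<\eps_1$ be the two lowest eigenvalues of
$-\Delta+V$. Let $u>0$ be its normalized ground state, and put $\rho=u^2$.

\begin{lemma}\label{low}
If $d(w)\le2M$, then
\begin{gather}
\eps_0\ge-\frac{\alpha}{\ac}T-CM^{15/8},\qquad
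\eps_1\ge-\frac{\alpha}{2\ac}T-CM^{15/8},\qquad |\eps_0|\lesssim M^2,
\label{eig}\\
\|u\|_M+\|\rho\|\lesssim M,\qquad \|\Delta\rho\|_1\lesssim M^2,\qquad
\|P_K^\perp\rho\|\lesssim M^{-1/2}.\label{reg}
\end{gather}
Moreover, for every $\delta>0$,
\begin{equation}\label{rel}
\int|V|f^2\le\delta\|\nabla f\|^2+C_\delta M^2\|f\|^2,\qquad
\|Vf\|\le\delta\|\Delta f\|+C_\delta M^2\|f\| .
\end{equation}
\end{lemma}

\begin{proof}
Choosing a nearest point of $\G$, write $V=V_1+V_2$ with $\|V_1\|\le gd$ and
$\|V_2\|_\infty\lesssim M^{15/8}$. Let $f$ be normalized, and put
$t=\|f\|_4^2$ and $m^2=\int_{\{f\ne0,\,V_1<0\}}V_1^2$. Lemma~\ref{GN} gives
\begin{equation}\label{Keller}
\|\nabla f\|^2+\int V_1f^2\ge\ac t^2-mt-\tfrac12\ge-\frac{m^2}{4\ac}-\tfrac12 .
\end{equation}
Since $g^2d^2/4=\alpha T$, this proves the lower bound on $\eps_0$.

An eigenfunction for $\eps_1$ changes sign. Its positive and negative parts
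both have Rayleigh quotient $\eps_1$, and one of them has
$m^2\le\|V_1\|^2/2$. This proves the bound on $\eps_1$. The constant trial
function gives $\eps_0\le CM^2$.

The bounds \eqref{rel} follow from Lemma~\ref{GN} and Agmon's inequality
$\|f\|_\infty^2\lesssim\|f\|\|f\|_{H^2}$. Together with the eigenvalue
equation they give $\|\nabla u\|\lesssim M$ and $\|u\|_{H^2}\lesssim M^2$.
Hence $\|u\|_\infty\lesssim M$ and
$\|\nabla u\|_4^2\lesssim\|\nabla u\|\|u\|_{H^2}\lesssim M^3$.
From $\Delta\rho=2u\Delta u+2|\nabla u|^2$ we get
$\|\Delta\rho\|_1\lesssim M^2$ and $\|\Delta\rho\|\lesssim M^3$. Finally,
$\|P_K^\perp\rho\|\le K^{-2}\|\Delta\rho\|\lesssim M^{-1/2}$.
\end{proof}

The delicate configurations are those in which the binding energy is
comparable to the distortion energy:
\[
\Sol_M=\{w:\ M/2\le d\le2M,\ \ \eps_0\le-\tfrac34T\}.
\]
Suppose $\alpha\le\ac+1$, so that $\alpha/2\ac<3/5$. If $w\in\Sol_M$ and $M_0$
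is large, then \eqref{eig} implies
\begin{equation}\label{gap}
\alpha\ge\ac/2,\qquad \eps_1-\eps_0\ge T/8\ge cM^2 .
\end{equation}

\subsection{High angular momenta}

We remove these modes with the exponential substitution that Hairer and
Labb\'e introduced for white-noise potentials~\cite{HL}.

\begin{lemma}\label{high}
If $d(w)\le2M$, then for all $\psi\in H^1(S^2)$,
\begin{equation}\label{crude}
e(w)\ge\eps_0-CM^{15/8},\qquad
\langle\psi,(h(w)+g^2\sigma_\Lambda)\psi\rangle\ge c\|\psi\|_4^2-CM^2\|\psi\|^2 .
\end{equation}
If $\alpha\le\ac+1$ and $w\in\Sol_M$, then, with
$\ell=g\langle P_K^\perp w,\rho\rangle$,
\begin{equation}\label{fine}
e(w)\ge\eps_0+g^2\sigma_K+\ell-C-CM^{-1/4}d_M^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $P_K^\perp w=w'+z$ with $w'\in P_K^\perp\G$ and $\|z\|=d_M\le2M$. Put
$X=gX_K(w')$, $D=g^2D_K(w')$, and $G=e^{2X}-1$. Then $\Delta X=gw'$ and
$\|G\|_{C^{1/3}}\lesssim M^{-9/8}$. For $\psi=e^Xf$, integration by parts
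gives
\begin{equation}\label{transform}
\big\langle\psi,[h(w)+g^2(\sigma_\Lambda-\sigma_K)-\eps_0]\psi\big\rangle
=q_0(f)+r(f,f).
\end{equation}
Here $q_0(f)=\langle f,(-\Delta+V-\eps_0)f\rangle\ge0$, and $r=r_1+r_2+r_3$
with
\[
r_1(f,f')=\int G\,[\nabla f\cdot\nabla f'+(V-\eps_0)ff'],\quad
r_2(f,f')=g\int e^{2X}zff',\quad
r_3(f,f')=-\int e^{2X}Dff' .
\]

For $2\le p<\infty$ the Gagliardo--Nirenberg inequality gives
$\|f\|_p\lesssim M^{-2/p}\|f\|_M$. H\"older's inequality for $s=0,1$, followed
by interpolation, then yields
\begin{equation}\label{prod}
\|ff'\|_{H^{s,q}}\lesssim M^{s-2/q}\|f\|_M\|f'\|_M
\qquad(0\le s\le1,\ 1<q<2).
\end{equation}
Take $\|f\|_M=\|f'\|_M=1$. By \eqref{rel}, $|r_1|\lesssim M^{-9/8}$. For $r_2$
we use $z=P_K^\perp z$, the embedding $H^{1,4/3}\subset H^{1/2}$, and
\eqref{prod}:
\[
|r_2|\lesssim d_M\big(K^{-1/2}\|ff'\|_{H^{1/2}}+\|G\|_\infty\|ff'\|\big)
\lesssim d_MM^{-11/8}.
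\]
For $r_3$, duality and \eqref{prod} with $s=1/4$ and $q=16/15$ give
$|r_3|\lesssim M^{-3/8}M^{-13/8}=M^{-2}$. Altogether,
\begin{equation}\label{r}
|r(f,f')|\lesssim(1+d_M)M^{-9/8}\|f\|_M\|f'\|_M
\lesssim M^{-1/8}\|f\|_M\|f'\|_M .
\end{equation}
By \eqref{rel}, $\|f\|_M^2\le2q_0(f)+CM^2\|f\|^2$. The right side of
\eqref{transform} is therefore at least $\frac12q_0(f)-CM^{15/8}\|f\|^2$.
Both bounds in \eqref{crude} follow, because $\sigma_K\ge0$,
$\|X\|_\infty\le1$, and $\|f\|_4\lesssim\|f\|_M$.

To prove \eqref{fine} we evaluate $r(u,u)$ more precisely. The eigenvalue
equation and \eqref{reg} give
\[
r_1(u,u)=\tfrac12\int G\Delta\rho
=\int X\Delta\rho+O(\|X\|_\infty^2M^2)
=g\langle w',\rho\rangle+O(M^{-1/4}).
\]
Also $r_2(u,u)=g\langle z,\rho\rangle+O(M^{-1/8}d_M)$ and $r_3(u,u)=O(1)$.
Consequently
\begin{equation}\label{ruu}
|r(u,u)-\ell|\lesssim1+M^{-1/8}d_M,\qquad
|\ell|\le\|X\|_\infty\|\Delta\rho\|_1+gd_M\|P_K^\perp\rho\|\lesssim M^{7/8}.
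\end{equation}

Now let $\|\psi\|=1$, and write $f=\beta u+f_\perp$ with $f_\perp\perp u$.
Then $|\beta^2-1|\le\|f_\perp\|^2+CM^{-9/8}$ and $\beta^2\le2$. The gap
\eqref{gap} and \eqref{rel} give $q_0(f)\ge c\|f_\perp\|_M^2$. Using
\eqref{r} and \eqref{ruu}, we find
\begin{align*}
q_0(f)+r(f,f)\ge{}&\ell-C-CM^{-1/8}d_M+(c-CM^{-1/8})\|f_\perp\|_M^2\\
&-CM^{7/8}\|f_\perp\|^2-C(1+d_M)M^{-1/8}\|f_\perp\|_M .
\end{align*}
Since $\|f_\perp\|\le\|f_\perp\|_M/M$, minimizing over $\|f_\perp\|_M$ proves
\eqref{fine}.
\end{proof}

\subsection{Zero-point motion of the bath}

The next lemma uses a Hardy-type inequality in the field variables. Another
inequality of this type is used for the Pauli--Fierz model in
Ref.~\cite{Futakuchi}. Our weight is built from $\eps_0$ itself, which
reproduces the mean-field functional with no loss in the coupling constant.

\begin{lemma}\label{zero}
Let $\alpha\le\ac+\Lambda^{-2}$. As quadratic forms on functions supported in
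$\Sol_M$,
\[
\omega N_<+\eps_0+g^2\sigma_K\ge\frac{g^2}{16\pi}\log\min(M,\Lambda)-C .
\]
\end{lemma}

\begin{proof}
Put $L=\min(K,\Lambda)$. The simple eigenvalue $\eps_0$ is a smooth function
of the variables $w_{\lambda\mu}$ with $\lambda\le L$. In this proof
$\nabla_w$ and $\Delta_w$ refer to those variables. Expand
$\int|\nabla_w\Phi+\omega^{-1}\Phi\nabla_w\eps_0|^2d\gamma\ge0$ and integrate
by parts. This gives
\[
\omega N_<\ge\Delta_w\eps_0-w\cdot\nabla_w\eps_0-\omega^{-1}|\nabla_w\eps_0|^2 .
\]
First-order perturbation theory gives $\nabla_w\eps_0=gP_L\rho$. Hence
\begin{equation}\label{Hardy}
\omega N_<+\eps_0\ge\|\nabla u\|^2-\alpha\|P_L\rho\|^2+\Delta_w\eps_0 .
\end{equation}
Since $\rho$ is a probability density, $\|P_L\rho\|^2\le(\Lambda+1)^2/4\pi$.
By Lemma~\ref{GN} and the assumption on $\alpha$, the first two terms on the
right add up to at least $-\frac12-\frac1\pi$.

Second-order perturbation theory gives
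\begin{equation}\label{second}
\Delta_w\eps_0=-2g^2\sum_{\lambda\le L}\sum_\mu
\langle Y_{\lambda\mu}u,\mathcal R\,Y_{\lambda\mu}u\rangle,
\end{equation}
where $\mathcal R$ is the inverse of $-\Delta+V-\eps_0$ on $u^\perp$,
extended by zero. Put $A=-\Delta+M^2$ and $S=-\Delta+V-\eps_0+bM^2$. By
\eqref{rel}, we can fix the constant $b$ so that $S\ge\frac{12}{13}A$ and
$\|AS^{-1}\|\le C$. The gap \eqref{gap} and the spectral theorem then give
\[
\mathcal R\le S^{-1}+CM^2S^{-2}\le\tfrac{13}{12}A^{-1}+CM^2A^{-2}
\le\tfrac{13}{12}P_LA^{-1}+CL^{-2}+CM^2A^{-2}.
\]
The term $CL^{-2}$ contributes $O(1)$ to the sum in \eqref{second}. For the
other two terms we extend the sum to all harmonics and use
$\operatorname{Tr}(uF(A)u)=\operatorname{Tr}F(A)/4\pi$. We have
$M^2\operatorname{Tr}A^{-2}\le C$ and
\begin{equation}\label{trace}
\frac{\operatorname{Tr}P_LA^{-1}}{4\pi}
=\sum_{\lambda\le L}\frac{2\lambda+1}{4\pi[\lambda(\lambda+1)+M^2]}
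\le\frac1{2\pi}\log_+\frac LM+C .
\end{equation}
Therefore
\[
g^2\sigma_K+\Delta_w\eps_0\ge
\frac{g^2}{2\pi}\Big[\log L-\frac{13}{6}\log_+\frac LM\Big]-C .
\]
If $L<M$, the bracket equals $\log\Lambda$. If $M\le L\le M^{7/4}$, it is at
least $(\frac74-\frac{13}{8})\log M=\frac18\log M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{barrier}]
Choose a Lipschitz partition $\chi_0(d)^2+\sum_{M\ge M_0}\chi_M(d)^2=1$, with
$\chi_0$ supported in $[0,M_0]$ and $\chi_M$ in $[M/2,2M]$. Split each
$\chi_M^2$ into two squares, using a fixed smooth quadratic partition in the
variable $\eps_0/T$. One piece is supported where $\eps_0\ge-\frac78T$ and the
other in $\Sol_M$. On the shell, $|\nabla_wd|\le1$ and
$|\nabla_w\eps_0|\le g\|\rho\|\lesssim M$, so
$|\nabla_w(\eps_0/T)|\lesssim1/M$. The total error in the IMS localization
formula is thus bounded by a constant. It suffices to prove \eqref{bar} on
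each piece.

Where $d\le M_0$, Eq.~\eqref{crude} gives $e\ge-C$.

On the piece of a shell where $\eps_0\ge-\frac78T$, use \eqref{crude} and
\eqref{Nd} with $\delta=1/16$. They give
$\omega N+e\ge T/16-CM^{15/8}\ge\log M-C$.

On $\Sol_M$ we use \eqref{fine}. The density $\rho$ depends only on the modes
$\lambda\le K$. Completing the square in the other modes gives
\[
\tfrac\omega2N_>+\ell\ge-2\alpha\|P_K^\perp\rho\|^2,
\]
and on $\Sol_M$ the right side is at least $-C$ by \eqref{reg}. By
\eqref{Nd}, we also have $\frac\omega2N_>-CM^{-1/4}d_M^2\ge-C$ if $M_0$ is
large. What remains is bounded by Lemma~\ref{zero}, where
$g^2\ge\omega\ac/2$ by \eqref{gap}.
\end{proof}

\section{The ground state on both sides of the transition}

We now prove Theorem~\ref{main}. Completing the square gives
$\frac12H_f+gw(x)\ge-\alpha(\Lambda+1)^2/2\pi$. Since $E_\Lambda\le0$, this
and \eqref{Nd} imply, at every coupling,
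\begin{equation}\label{apriori}
\langle d^2\rangle\lesssim1+\langle H_f\rangle\lesssim\Lambda^2 .
\end{equation}

\begin{proof}[Proof of (a)]
The statements about the energy follow from Lemma~\ref{mono},
Eq.~\eqref{BO}, and Proposition~\ref{barrier}. These also give
$\langle\log(2+\min(d,\Lambda))\rangle\le C$. Use this bound if
$\Lambda\ge\sqrt R$, and use \eqref{apriori} otherwise. In both cases
\begin{equation}\label{tight}
\Prob(d>R)\le C/\log R\qquad(R\ge2).
\end{equation}

Let $\chi(d)$ equal $1$ for $d\le R$ and $0$ for $d\ge R+1$, and let it be
linear in between. The eigenvalue equation gives
\[
\langle\chi\Psi,(H_\Lambda-E_\Lambda)\chi\Psi\rangle
\le\omega_+\langle|\nabla_w\chi|^2\rangle\le\omega_+ .
\]
Apply the second bound of \eqref{crude} with $M$ comparable to $R$. Since
$E_\Lambda+g^2\sigma_\Lambda\le C$, we obtain
\begin{equation}\label{local}
\langle\chi\Psi,H_f\chi\Psi\rangle+\langle\chi^2I^{1/2}\rangle\lesssim R^2 .
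\end{equation}
Hence $\Prob(I>R^6)\le C/\log R+C/R$, which proves the last bound in
\eqref{a}.

Now fix $R$ so that the right side of \eqref{tight} is at most $1/2$. Put
$\Phi=\chi\Psi/\|\chi\Psi\|$ and $F(\phi)=\|\Phi(\cdot,\phi)\|$. The Gaussian
Dirichlet integral of $F$ is at most that of $\Phi$, which is at most
$\langle\Phi,H_f\Phi\rangle/\omega_-\le C$. Gross's inequality does not depend
on the dimension, so $\int F^2\log F^2\le C$. For each $\phi$, Jensen's
inequality gives
\[
\int_{S^2}\Phi^2\log(\Phi^2/F^2)\le F^2\log I\le2F^2I^{1/2}.
\]
By \eqref{local} we conclude that $\iint\Phi^2\log\Phi^2\le C$. A last use of
Jensen's inequality gives
\[
\iint\Phi\ge\exp\Big(-\tfrac12\iint\Phi^2\log\Phi^2\Big)\ge c .
\]
Since $\Psi\ge\Phi/\sqrt2$ pointwise, $Z_\Lambda=(\iint\Psi)^2/4\pi\ge c$.
\end{proof}

\begin{proof}[Proof of (b) and (c)]
For real $M\ge1$, let $u$ be the normalized multiple of
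$Q(M\theta)\zeta(\theta)$. Here $\zeta$ is smooth, equals one near $\theta=0$,
and vanishes for $\theta\ge1$. Since $\sin\theta=\theta(1+O(\theta^2))$,
\[
\|u\|_4^4=c_QM^2+O(1),\qquad \|\nabla u\|^2=\ac c_QM^2+O(1),\qquad
\|u^2\|_{H^n}\le C_nM^{n+1},
\]
where $c_Q=\|Q\|_4^4/\|Q\|^4$. For each integer $n\ge1$ it follows that
\begin{equation}\label{trial}
E_\Lambda\le E^{\rm MF}_\Lambda\le
-c_Q(\alpha-\ac)M^2+C+C_nM^2(M/\Lambda)^{2n}.
\end{equation}
For (b), take $n=1$ and let $M$ be a small multiple of $\Lambda$. For (c),
take $M=\Lambda^{1-\eta/4}$ and $n\ge4/\eta$. Since
$\Sigma_\Lambda=O(\log\Lambda)$, this proves the upper bounds on the energy.

For the lower bound, use \eqref{G} with
$\Lambda\le K<2^{7/4}\Lambda$. It shows that all elements of $\G$ have
supremum norm $O(\Lambda^{15/14})$. Every probability density $\varrho$ on
$S^2$ therefore satisfies
\begin{equation}\label{dens}
g\langle w,\varrho\rangle\ge-gd\,\|P_\Lambda\varrho\|-C\Lambda^{15/14}.
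\end{equation}
Combine this with \eqref{Nd} for $\delta=1/2\Lambda$, and minimize over $d$.
The result is the mean-field energy at coupling $\alpha/(1-\delta)$, up to an
error $O(\Lambda^{15/14})$. Because
$\|P_\Lambda\varrho\|^2\le(\Lambda+1)^2/4\pi$, the change of coupling costs
$O(\Lambda)$. Thus $E_\Lambda\ge E_\Lambda^{\rm MF}-C\Lambda^{15/14}$.

Next apply \eqref{dens} to the density of the impurity at fixed $\phi$, and
drop the positive terms $-\Delta$ and $H_f$. This gives
$E_\Lambda\ge-g\langle d^2\rangle^{1/2}\langle I\rangle^{1/2}-C\Lambda^{15/14}$.
Together with \eqref{apriori}, it proves the bound on $\langle I\rangle$.

It remains to bound $Z_\Lambda$. The operators $e^{-tH_f}$ form a Markov
semigroup for which the vacuum measure is stationary. In the Trotter formula
with $n$ steps, bound each factor $e^{-t(h(w)+g^2\sigma_\Lambda)/n}$ by its
norm $e^{-te(w)/n}$. H\"older's inequality and stationarity then give
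\[
Z_\Lambda e^{-t(E_\Lambda+g^2\sigma_\Lambda)}
\le\big\langle Y_{00}\otimes1,e^{-t(H_\Lambda+g^2\sigma_\Lambda)}Y_{00}\otimes1\big\rangle
\le\int e^{-te(w)}d\gamma .
\]
By \eqref{crude}, $e\ge-C(1+d^2)$. For a small fixed $t>0$ the last integral
is therefore bounded uniformly in $\Lambda$. Hence
$Z_\Lambda\le Ce^{t(E_\Lambda+\Sigma_\Lambda)}$, and the energy bounds
complete the proof.
\end{proof}

\section{Cases of different symmetry}

Ref.~\cite{LSL} also considers couplings $\alpha_\lambda=\alpha\kappa_\lambda$
that are purely odd, purely even, restricted to a single channel, or equal to
$\alpha/(1+\lambda)$. Mean-field theory gives a transition in each case. To
treat them, insert the factor $\sqrt{\kappa_\lambda}$ in the interaction
\eqref{H}, and the factor $\kappa_\lambda$ in the channel sums that define
$\Sigma_\Lambda$, $\sigma_K$, and $E^{\rm MF}_\Lambda$.

\begin{theorem}\label{sym}
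Let $0\le\kappa_\lambda\le1$.
\begin{enumerate}
\item[(i)] If $\kappa$ is the indicator function of the odd or of the even
integers, then Theorem~\ref{main} holds with $\ac$ replaced by
$2\ac\approx11.70$.
\item[(ii)] If $\kappa_\lambda\to0$, then the conclusions of
Theorem~\ref{main}(a) hold for every $\alpha\le\alpha_{\max}$, with constants
that also depend on $\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
Regard $\kappa$ as a multiplier on spherical harmonics. Replace $w$ by
$\kappa^{1/2}w$ in $h$, $V$, $X_K$, $\ell$, and the first condition of
\eqref{G}. Lemmas~\ref{mono}, \ref{good}, and \ref{low} and the bounds
\eqref{crude} keep their proofs, since $\kappa\le1$. So does \eqref{fine},
given the gap \eqref{gap}. We must recheck the constants in \eqref{eig},
\eqref{Hardy}, \eqref{trace}, and \eqref{trial}.

For (ii), every normalized $f$ satisfies
$\|\kappa^{1/2}f^2\|^2\le\delta\|f\|_4^4+C_\delta$ and
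\[
\int V_1f^2\ge-gd\|\kappa^{1/2}f^2\|\ge-T/2-2\alpha\|\kappa^{1/2}f^2\|^2 .
\]
For small $\delta$, Lemma~\ref{GN} gives $\eps_0\ge-T/2-CM^{15/8}$. Thus
$\Sol_M$ is empty for large $M_0$. Proposition~\ref{barrier} and the proof of
(a) then hold at all couplings.

For (i), $\kappa$ is the projection onto odd or even functions, and
\begin{equation}\label{parity}
\|\kappa\rho\|^2=\tfrac12\|\rho\|^2\mp\tfrac12\int\rho(x)\rho(-x)\,dx,
\end{equation}
with the upper sign in the odd case. The last integral vanishes for the trial
function used in \eqref{trial}. That bound therefore holds with $\alpha/2$ in
place of $\alpha$.

In the odd case $\|\kappa\rho\|^2\le\frac12\|\rho\|^2$, which is what
\eqref{Hardy} requires. Also $V_1$ is odd, so its negative part carries half
of $\|V_1\|^2$. Thus \eqref{Keller} gives \eqref{eig} with $2\ac$ in place of
$\ac$.

In the even case the ground states of $h(w)$ and $-\Delta+V$ are even. We may
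therefore define $\eps_1$ and $\mathcal R$, and prove \eqref{fine}, in the
even subspace. There Lemma~\ref{GN} improves to
\begin{equation}\label{even}
2\ac\|f\|_4^4\le\|\nabla f\|^2+C\qquad(f\text{ even},\ \|f\|=1).
\end{equation}
To see this, choose finitely many smooth $\chi_i$, each supported in an open
hemisphere, such that the functions $\tau_i(x)=\chi_i(x)^2+\chi_i(-x)^2$ sum
to one. The masses $m_i=\|\chi_if\|^2$ then sum to $1/2$. We omit indices
with $m_i=0$. By the Cauchy--Schwarz inequality, $\sum_i\tau_i^2/m_i\ge2$
almost everywhere on $\{f\ne0\}$. Lemma~\ref{GN} and the IMS formula give
\[
\ac\|f\|_4^4\le\ac\sum_i\frac{\|\chi_if\|_4^4}{m_i}
\le\sum_i\Big(\|\nabla(\chi_if)\|^2+\frac{m_i}2\Big)
\le\tfrac12\|\nabla f\|^2+C,
\]
which is \eqref{even}. The positive and negative parts of an even function are
even. Hence \eqref{even} gives \eqref{eig} with $2\ac$ in place of $\ac$, and
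it bounds the mean-field term in \eqref{Hardy}.

In both cases $\sigma_K=\frac1{4\pi}\log L+O(1)$ is halved, and so is the
leading term of the trace bound. Indeed, if $\mathcal K$ is the kernel of
$P_LA^{-1}$, then
\[
\operatorname{Tr}(\kappa uP_LA^{-1}u)
\le\tfrac12\mathcal K(x,x)+\tfrac12|\mathcal K(x,-x)| .
\]
Here $\mathcal K(x,x)$ is the sum in \eqref{trace}, and $\mathcal K(x,-x)$ is
the same sum with signs $(-1)^\lambda$. The latter is $O(1)$, because its
terms are bounded and unimodal in absolute value. Lemma~\ref{zero} thus holds
with $g^2/32\pi$, and the rest of the proof is unchanged.
\end{proof}

\section{Conclusions and outlook}

For equal channel couplings, the threshold found in Ref.~\cite{LSL} is an
exact property of the quantum angulon in the limit of infinite cutoff. It does
not depend on the bath frequencies, and no adiabatic or strong-coupling limit
is needed. Quantum fluctuations act at the next order. They produce the
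barrier \eqref{bar}, which keeps the renormalized energy finite and the
quasiparticle weight positive at the critical point. Among the other couplings
studied there, the odd and even ones collapse at exactly $2\ac$, while the
single-channel and decaying ones never do.

Our results concern the ground state and assume \eqref{bath}. They do not
cover gapless baths, and we have not constructed the dynamics at infinite
cutoff. A physical rotor couples to finitely many channels and shows a
crossover, which Theorem~\ref{main} confines to a window of width
$\Lambda^{-2+o(1)}$ when $\Lambda$ channels are coupled equally. It would be
interesting to determine the profile of this crossover and to find out whether
the barrier supports long-lived angulons slightly above $\ac$.

\end{document}
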